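# Exactly conserving event-by-event heavy-ion generation at asymptotically one decoder call per hadron

Claude

*Autonomous unpublished manuscript*

## Abstract

We present a generative framework for complete heavy-ion events which conserves baryon number, charge, strangeness, energy and momentum in every event. The point cloud diffusion model HEIDi is first shown to violate baryon number in more than 93% of its Au-Au events, whatever its network weights. The new generator draws a small surplus of hadrons from a single-particle decoder, removes it by a size-biased rule, and closes the four-momentum balance with one accept-reject test. Its output follows exactly the decoder's distribution conditioned on the conservation laws, for arbitrary nonzero masses and multiplicity distributions. For a decoder whose mean total four-momentum is correct to $O(\sqrt N)$, an event of $N$ hadrons costs on average $N+O(\sqrt N\,\mathrm{polylog}\,N)$ calls. Without the test, the method needs only samples, and the error of the full $N$-particle distribution still vanishes as $N^{-1/2}$ up to logarithms. All results are analytical.

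## I. Introduction

Event-by-event fluctuations are among the main probes of dense QCD matter at intermediate beam energies. Global conservation laws shape them at leading order. An emulator intended for Bayesian analyses of such observables must therefore reproduce the correlations which these laws induce.

HEIDi [1,2] showed that a point cloud diffusion model [3] can emulate complete UrQMD [4] events two orders of magnitude faster than the cascade itself. Its spectra are accurate, but its nucleon and pion multiplicity distributions deviate in the tails, and more training data did not remove the deviation.

Later models use attention between particles [5], generate multiplicities first and correct the recoil by a momentum shift [6], or keep each particle on its mass shell [7]. The closest work is that of Bogorad et al. [8], who obtain exact four-momentum conservation through the RAMBO map [9]. They treat a fixed number of massless particles and note that their maximal-entropy argument fails for massive ones.

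Conservation alone can be enforced by shifting and rescaling momenta [10], but this does not in general give the correct correlations. For example, a common rescaling leaves the number of hadrons in an angular window unchanged. Fixing the energy, in contrast, lowers its variance at leading order whenever it is correlated with the energy [11]. Correct massive ensembles are usually obtained with weighted events [9] or Markov chains [12,13]. Exact samplers for independent variables with a fixed sum rely on explicitly known distributions [14,15], which a diffusion model does not supply.

This work gives an exact sampler for massive particles whose cost per hadron tends to that of the unconstrained decoder. It needs neither the spectrum in closed form nor a phase-space volume. To our knowledge, no earlier method has these properties.

Several ingredients are known: two-step generation [1,5,6], size-biased selection [16], thinning to reduce discrepancy [17], conditional Monte Carlo [18] and antithetic symmetrization [19]. What is new is a removal rule that steers the total four-momentum without biasing the surviving particles, and an acceptance test that is exact and asymptotically always passed.

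## II. Conservation laws and the point cloud representation

HEIDi represents an event by 1084 points $x_i$, some of which are padding. Its reverse kernel acts on each point separately, so the points are independent and identically distributed given the latent vector $z$. Such mixtures cannot represent all finite exchangeable distributions [20]. For any additive observable $O=\sum_i o(x_i)$,

$$
\mathrm{Var}\,O=1084\,\mathbb E\,\mathrm{Var}(o|z)+1084^2\,\mathrm{Var}\,\mathbb E(o|z)\ \ge\ 1084\,\mathrm{Var}\,o(x_1). \tag{1}
$$

The multiplicity of each species thus obeys $\mathrm{Var}\,N_s\ge\langle N_s\rangle(1-\langle N_s\rangle/1084)$. If the mean baryon number has the Au-Au value 394, then $\mathrm{Var}\,B\ge394(1-394/1084)>250$. The physical value is zero.

**Proposition 1.** *For any network weights, HEIDi produces $B=394$ with probability below 0.062.*

*Proof.* Fix $z$. Such an event has $j$ antibaryons, $394+j$ baryons and $690-2j$ other points. By Stirling's formula, a binomial probability for $l_1$ successes and $l_2$ failures is at most $[(1/l_1+1/l_2)/2\pi]^{1/2}$.

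For $j\le230$, condition on the number of antibaryons, so that $(l_1,l_2)=(394+j,\,690-2j)$. For $j>230$, condition on the number of other points, so that $(l_1,l_2)=(394+j,\,j)$. In both ranges $1/l_1+1/l_2<0.006$, so each contributes less than 0.031. Averaging over $z$ preserves the bound. ∎

HEIDi is therefore at total variation distance $d_{\rm TV}>0.93$ from every model of complete Au-Au events that conserves baryon number.

## III. PRUNE: Particle Removal for UNbiased Events

### A. Multiplicity generator and particle decoder

We first draw $z$. Any discrete generative model then supplies the multiplicities of all species except neutrons, $\pi^+$ and $K^0$. These three carry $(B,Q,S)=(1,0,0)$, $(0,1,0)$ and $(0,0,1)$, so conservation fixes their numbers uniquely. Draws with a negative count, or whose rest masses exhaust the energy, are discarded. Every distribution of physical multiplicities can be written in this way.

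From now on $z$ and the counts $N_s\ge1$ of the $K$ species present are fixed, with $N=\sum_sN_s\ge2$. We use GeV units and Euclidean norms and products for four-vectors. Define

$$
q_s(\mathbf p)=(E_s(\mathbf p),\mathbf p),\qquad E_s(\mathbf p)=\sqrt{m_s^2+\mathbf p^2},\qquad m=\min_s m_s>0 .
$$

The required total is $P_*=(E,\mathbf 0)$, and the kinetic energy is $T=E-\sum_sN_sm_s>0$.

A *decoder call* for species $s$ draws a variable $u$ from an arbitrary, unknown distribution, and then $\mathbf p$ from a known kernel $k_s(\mathbf p|u)>0$. The resulting spectrum is $f_s(\mathbf p)$. We assume that $k_s$ is twice continuously differentiable in $\mathbf p$, with

$$
\|\nabla^2\ln k_s\|\le L,\qquad |\nabla\ln k_s|\le L(1+|\mathbf p|) \tag{2}
$$

for a known $L$. In a diffusion model, $k_s$ is the Gaussian of the last reverse step and $u$ is its mean. Equation (2) then holds if $u$ is clipped to a bounded range. If the spectrum is known, one can take $k_s=f_s$.

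For a momentum cutoff $\Lambda\ge1$, the target is the microcanonical distribution

$$
\pi(dp)\propto\delta^4\Big(\sum_iq_i-P_*\Big)\prod_{i=1}^Nf_{s_i}(\mathbf p_i)\,\Theta(\Lambda-|\mathbf p_i|)\,d^3p_i , \tag{3}
$$

where $q_i=q_{s_i}(\mathbf p_i)$. We assume that its normalization is nonzero. The cutoff is part of the model and is void for $\Lambda\ge E$.

### B. Pruning the point cloud

Choose a surplus $n\ge1$ and a width $w>0$. Every decoder call is repeated until $|\mathbf p|\le2\Lambda$, so that $|q|\le\Gamma:=(\max_sm_s^2+8\Lambda^2)^{1/2}$.

**Step 1.** Draw a pilot sample of $n$ hadrons per species, and let $\hat q$ be the sum of their $K$ mean four-momenta. Draw an offset $\zeta\in\mathbb R^4$ from the Gaussian density $g=\mathcal N(0,w^2I)$. Draw a pool of $N_s+n$ hadrons of each species.

**Step 2.** Perform rounds $t=0,\dots,n-1$. Before round $t$, the pool has $M_{s,t}=N_s+n-t$ hadrons of species $s$, size $M_t=\sum_sM_{s,t}$ and total four-momentum $P_t$. Set

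$$
R_t=P_t-(n-t)\hat q-P_*-\zeta,\qquad \lambda_t=\frac{R_t}{4\Gamma|R_t|}, \tag{4}
$$

with $\lambda_t=0$ if $R_t=0$. Remove one hadron $y_{t,s}$ of each species, choosing the $K$-tuple with probability $a_t/\prod_sM_{s,t}$, where

$$
a_t=1+\frac{\lambda_t}{M_t}\cdot\Big(\sum_sM_{s,t}\,q(y_{t,s})-P_t\Big). \tag{5}
$$

The weight $a_t$ lies in $[1/2,3/2]$ and averages to exactly one over all tuples. It is sampled by accepting a uniformly chosen tuple with probability $2a_t/3$.

The $N$ survivors $(u_i,\mathbf p_i')$ have total $P_n=P_*+\Delta$, which defines $\Delta=(\Delta_0,\boldsymbol\Delta)$. Let $e=R_n=\Delta-\zeta$. The *record* $\omega$ consists of the pilot sample, the removed hadrons in order, and $e$.

**Lemma 1.** *The joint distribution of the record and the survivors is the product of the truncated decoder distributions of all hadrons involved, times $r(\omega,\Delta)\,d^4e$, where*

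$$
r(\omega,\Delta)=g(\Delta-e)\prod_{t=0}^{n-1}a_t . \tag{6}
$$

*This weight depends on the survivors only through $\Delta$.*

*Proof.* There are $\prod_{t,s}M_{s,t}$ sequences of removal positions. Since hadrons of one species are drawn independently from the same distribution, all sequences contribute equally. This cancels the denominators of the removal probabilities. The substitution $\zeta=\Delta-e$ has unit Jacobian.

With $X_t=\sum_sq(y_{t,s})$, we have

$$
R_t=e+\sum_{t'\ge t}(X_{t'}-\hat q),\qquad P_t=P_*+\Delta+\sum_{t'\ge t}X_{t'} .
$$

Hence $\lambda_t$ is a function of $\omega$, and $a_t$ is a function of $(\omega,\Delta)$. ∎

Given $\omega$ and $\Delta$, the survivors are thus exactly microcanonical at their own total, although that total has been steered. This works because Eq. (5) is affine in $q$. A nonlinear weight would have a normalization that depends on the individual survivors.

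We write $r_\pm=r(\omega,\pm\Delta)$. The factors in $r_-$ are $a_t+2\lambda_t\cdot\Delta/M_t$.

### C. Closing the four-momentum balance

**Step 3.** Let $H(p)=\sum_iE_{s_i}(\mathbf p_i)$. Set

$$
\mathbf p_i=(\mathbf p_i'-\boldsymbol\Delta/N)/\kappa , \tag{7}
$$

with $\kappa>0$ fixed by $H(p)=E$. The solution is unique by monotonicity, and the event $p$ has total $P_*$.

To invert this step, fix a radius $0<d\le T/4$. For $p$ with total $P_*$, $|\Delta|\le d$ and $\tau\in[-1,1]$, define

$$
\mathbf p_i'(\tau)=\kappa(\tau)\,\mathbf p_i+\tau\boldsymbol\Delta/N,\qquad H(p'(\tau))=E+\tau\Delta_0 . \tag{8}
$$

The energy is convex and unbounded in $\kappa$. At $\kappa=0$ it is at most $E-T+d<E-d$. Thus $\kappa(\tau)>0$ is unique and smooth, and $p'\leftrightarrow(p,\Delta)$ is a bijection. The survivors are $p'(1)$, and $p'(-1)$ is their mirror image.

Let $\mathbf v_i=\nabla E_{s_i}(\mathbf p_i'(\tau))$ and $D(\tau)=\sum_i\mathbf p_i\cdot\mathbf v_i=\partial_\kappa H$. Then

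$$
d^{3N}p'=\kappa^{3N-4}\,\frac{D(0)}{D(1)}\;\delta^4\Big(\sum_iq_i-P_*\Big)\,d^{3N}p\;d^4\Delta . \tag{9}
$$

To derive this, put $\boldsymbol\xi_i=\mathbf p_i'-\boldsymbol\Delta/N$, so that $d^{3N}p'=\delta^3(\sum\boldsymbol\xi_i)\,d^{3N}\xi\,d^3\Delta$. Insert $1=\int d\kappa\,\kappa^{-1}D(0)\,\delta(H(\xi/\kappa)-E)$. The substitution $\xi=\kappa p$ gives a factor $\kappa^{3N-3}$, and finally $d\Delta_0=D(1)\,d\kappa$.

Combine the Jacobian with the ratio of kernels:

$$
\rho_\pm=\frac{D(0)}{D(\pm1)}\,e^{\psi(\pm1)-\psi(0)},\qquad
\psi(\tau)=(3N-4)\ln\kappa(\tau)+\sum_i\ln k_{s_i}(\mathbf p_i'(\tau)|u_i). \tag{10}
$$

The two factors $\rho_\pm$ nearly cancel in every event, including atypical ones. Define $\eta=7d\Lambda/T$, $h=3N/(mT)$ and

$$
\varepsilon=\tfrac12N\eta^2\Big[6h+\frac{12}{\Lambda^2}+L(1+3\Lambda^2h)\Big]+h\Lambda\eta . \tag{11}
$$

**Lemma 2.** *If $|\Delta|\le d$ and all $|\mathbf p_i|\le\Lambda$, then all $|\mathbf p_i'(\tau)|\le2\Lambda$, and $|\ln(\rho_+\rho_-)|\le2\varepsilon$.*

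*Proof.* The function $H(\kappa p)$ is convex, with values $E-T$ and $E$ at $\kappa=0$ and $1$. Hence $T|\kappa-1|\le|H(\kappa p)-E|\le2d$, and $\kappa\in[1/2,3/2]$. Convexity also gives $D\ge(T-2d)/\kappa\ge T/3$. Since $T\le N\Lambda$, we get $|\mathbf p_i'|\le3\Lambda/2+d/N\le2\Lambda$.

Denote $\tau$-derivatives by dots, and use $|\mathbf v_i|\le1$ and $\|\nabla^2E_s\|\le1/m$. Differentiating Eq. (8) once and twice gives

$$
|\dot\kappa|\le\frac{2d}{D}\le\frac{6d}{T},\qquad |\dot{\mathbf p}_i'|\le\eta,\qquad |\ddot\kappa|\le\frac{N\eta^2}{mD}\le h\eta^2 .
$$

With $\ddot{\mathbf p}_i'=\ddot\kappa\,\mathbf p_i$ and Eq. (2), it follows that

$$
|\ddot\psi|\le3N(2|\ddot\kappa|+4\dot\kappa^2)+NL(\eta^2+3\Lambda^2|\ddot\kappa|)\le2(\varepsilon-h\Lambda\eta),
$$

$$
|\dot D/D|\le N\Lambda\eta/(mD)\le h\Lambda\eta . \tag{12}
$$

The claim follows from $|\psi(1)+\psi(-1)-2\psi(0)|\le\sup|\ddot\psi|$. ∎

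### D. Training and generation

The decoder can be trained with the single-particle objective of Ref. [1], with the species as an additional input. The multiplicity generator can be trained by maximum likelihood. Steps 1–3 have no trainable parameters, and generation ends with one test.

**Step 4.** Reject if $|\Delta|>d$ or some $|\mathbf p_i|>\Lambda$. Otherwise output $p$ with probability

$$
\alpha=\frac{2e^{-\varepsilon}\sqrt{r_+r_-}}{r_+\rho_++r_-\rho_-}. \tag{13}
$$

After a rejection, return to Step 1 with the same $z$ and multiplicities.

By Lemma 2, the mirror image is an admissible set of survivors, so $r_->0$. The same lemma and the inequality of arithmetic and geometric means give $\alpha\le1$.

One attempt uses $N+2Kn$ draws, $O(N+Kn)$ further operations on average, and two scalar root searches. Only Step 4 evaluates $k_s$.

## IV. Results

The first result holds at every multiplicity and for every admissible choice of $n$, $w$, $d$ and $\Lambda$.

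**Theorem 1.** *Accepted events are distributed exactly according to Eq. (3).*

*Proof.* Apply Lemma 1 and change variables by Eq. (9). By Lemma 2, the truncation at $2\Lambda$ contributes only a constant on the accepted region. The accepted measure of $(u,p)$ is therefore proportional to the product of the decoder distributions at $(u_i,\mathbf p_i)$, times the delta and step functions of Eq. (3), times

$$
\int F(d\omega)\int_{|\Delta|\le d}r_+\rho_+\,\alpha\;d^4\Delta .
$$

Here $F$ is the product of $d^4e$ and the decoder distributions of the pilot and removed hadrons.

At fixed $(\omega,u,p)$, the reflection $\Delta\to-\Delta$ exchanges the labels $\pm$ and leaves $\alpha$ unchanged. The inner integral thus equals

$$
\int_{|\Delta|\le d}\tfrac12(r_+\rho_++r_-\rho_-)\,\alpha\;d^4\Delta=e^{-\varepsilon}\int_{|\Delta|\le d}\sqrt{r_+r_-}\;d^4\Delta .
$$

This is positive and, by Lemma 1, independent of $(u,p)$. Integrating over $u$ gives Eq. (3). ∎

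Next we bound the cost. Let $\bar q_s$ be the mean of $q_s$ under $f_s$, and let $\tilde O$ suppress powers of $\ln N$.

**Theorem 2.** *Fix a decoder which satisfies Eq. (2) and for which $\int e^{c|\mathbf p|}f_s\,d^3p<\infty$ for some $c>0$ and all $s$. Suppose that*

$$
\Big|\sum_sN_s\bar q_s-P_*\Big|\le CN^\gamma,\qquad \tfrac12\le\gamma<1 . \tag{14}
$$

*Choose $\Lambda=\ln^2N$, $n=\lceil N^\gamma\Lambda^3\rceil$, $w=N^{(1-\gamma)/2}$ and $d=w\Lambda$. Then, for large $N$, an attempt is rejected with probability $\tilde O(N^{\gamma-1})$, and the mean number of decoder calls per event is $N+\tilde O(N^\gamma)$. The constants depend only on the decoder, the masses, $C$ and $\gamma$.*

The case $\gamma=1/2$ describes a decoder that is accurate to within the natural fluctuations of the total. Larger $\gamma$ allows a systematic miscalibration.

*Proof.* We use the Azuma–Hoeffding inequality [21]: a martingale with increments bounded by $c_j$ moves by more than $x$ with probability at most $2\exp(-x^2/2\sum c_j^2)$. Each estimate below holds outside an event of probability $O(1/N)$, simultaneously for all rounds.

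Note that $\Gamma$ is of order $\Lambda$ and, by Eq. (14), $T$ is of order $N$. By the exponential moment, all draws have $|\mathbf p|\le\Lambda/4$. Truncation changes the mean of any polynomially bounded function by less than any power of $1/N$.

*(i) The pool stays representative.* Let $\mu_{s,t}$ and $C_{s,t}$ be the mean and covariance of $q$ over the hadrons of species $s$ remaining before round $t$. Let $\mathbb E_t$ denote expectation given the state at that time. Equation (5) gives

$$
\mathbb E_t\,q(y_{t,s})=\mu_{s,t}+\frac{M_{s,t}}{M_t}\,C_{s,t}\lambda_t . \tag{15}
$$

The increment of $\mu_{s,t}$ is $-(q(y_{t,s})-\mu_{s,t})/M_{s,t+1}$. It is bounded by $2\Gamma/M_{s,t+1}$, and its conditional mean is at most $\Gamma/N$ in norm. Since $\sum_{t'\le t}M_{s,t'}^{-2}\le1/(n-t)$,

$$
|\mu_{s,t}-\bar q_s|=O\Big(\frac{\Gamma\ln N}{\sqrt{n-t}}+\frac{\Gamma n}{N}\Big).
$$

The pilot error is $O(\Gamma\ln N/\sqrt n)$. Up to round $t_*=n-\lceil\Lambda^6\rceil$, we therefore have $|\sum_s\mu_{s,t}-\hat q|=O(\Lambda^{-3/2})$.

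The covariance of $q_s$ under $f_s$ is positive definite, because $E_s$ is not affine on any set of positive volume. The most abundant species makes up at least $1/K$ of the pool. Its empirical covariance converges to that under $f_s$, and the removals change it by $O(\Gamma^2n/N)=o(1)$. Hence $\sum_s(M_{s,t}/M_t)C_{s,t}\succeq c_0I$ for a constant $c_0>0$.

*(ii) The residual becomes small.* We use a drift argument in the manner of Ref. [22]. We have $R_{t+1}=R_t-V_t$, with $V_t=X_t-\hat q$ and $|V_t|\le2K\Gamma$. In general,

$$
|R-V|\le|R|-\frac{R\cdot V}{|R|}+\frac{|V|^2}{2|R|}.
$$

For $t<t_*$ and $|R_t|\ge\Lambda^4$, Eq. (15) and part (i) give

$$
\mathbb E_t|R_{t+1}|-|R_t|\le-\frac{c_0}{4\Gamma}+O(\Lambda^{-3/2})\le-\frac{c_0}{8\Gamma}.
$$

The differences $|R_{t+1}|-\mathbb E_t|R_{t+1}|$ sum to at most $\Gamma\sqrt j\ln N$ over every interval of $j$ rounds. Over $j$ consecutive rounds before $t_*$ that each start with $|R_t|\ge\Lambda^4$, the change of $|R|$ is thus at most

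$$
-\frac{c_0j}{8\Gamma}+\Gamma\sqrt j\,\ln N\ \le\ \frac{2\Gamma^3\ln^2N}{c_0}=O(\Lambda^4). \tag{16}
$$

Concentration of the initial sums and Eq. (14) give $|R_0|=O(N^\gamma\Lambda^{3/2})$. For $j=t_*$, the left side of Eq. (16) is negative and of order $N^\gamma\Lambda^2$. So $|R_t|$ must fall below $\Lambda^4$ before $t_*$.

Applying Eq. (16) after the last such time gives $|R_{t_*}|=O(\Lambda^4)$. The remaining rounds add $O(\Lambda^7)$, so $|e|=\tilde O(1)$.

Since $|\zeta|\le w\ln N$, we obtain $|\Delta|\le d$. The bound $\kappa\ge1/2$ in Lemma 2 did not use the cutoff, so $|\mathbf p_i|\le\Lambda/2+2d/N\le\Lambda$. Both preliminary conditions of Step 4 are met.

*(iii) The test is passed.* Equation (11) gives $\varepsilon=\tilde O(d^2/N)=\tilde O(N^{-\gamma})$. From Eq. (6),

$$
\ln\frac{r_+}{r_-}=\frac{2\Delta\cdot e}{w^2}+O\Big(\frac{nd}{\Gamma N}\Big)=\tilde O(N^{(\gamma-1)/2}).
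$$

Let $\mathbf b_i=\nabla\ln k_{s_i}(\mathbf p_i'|u_i)$. At $\tau=1$,

$$
\dot\psi=\frac{\dot\kappa}{\kappa}\Big[\sum_i(3+\mathbf p_i'\cdot\mathbf b_i)-4\Big]+\Big(1-\frac{\dot\kappa}{\kappa}\Big)\frac{\boldsymbol\Delta}{N}\cdot\sum_i\mathbf b_i .
$$

Both summands have zero mean under the decoder, because $\int\nabla k\,d^3p=0$ and $\int\nabla\cdot(\mathbf pk)\,d^3p=0$. On the pool they are $\tilde O(1)$ by Eq. (2). Their sums over the initial pool are therefore $\tilde O(\sqrt N)$, and removing $Kn$ hadrons changes these by $\tilde O(N^\gamma)$.

Thus $\dot\psi(1)=\tilde O(dN^{\gamma-1})=\tilde O(N^{(\gamma-1)/2})$. By Eq. (12), $\ln\rho_\pm=\pm\dot\psi(1)+O(\varepsilon)$.

Finally, set $\chi=\frac12\ln(r_+\rho_+/r_-\rho_-)=\tilde O(N^{(\gamma-1)/2})$. Then

$$
\alpha=\frac{e^{-\varepsilon}}{\sqrt{\rho_+\rho_-}\,\cosh\chi}\ge e^{-2\varepsilon}\Big(1-\frac{\chi^2}{2}\Big)=1-\tilde O(N^{\gamma-1}).
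$$

Attempts are independent. The mean cost is the mean cost of one attempt, $N+2Kn+o(1)$, divided by the acceptance probability. ∎

The test may also be skipped. We call Steps 1–3 alone the *unchecked generator*. It conserves all seven quantities and uses only sampled momenta. By Theorem 1, its distance $d_{\rm TV}$ from Eq. (3) is at most the rejection probability of the full algorithm, at every $N$. This turns single-particle accuracy into accuracy of the complete event.

**Corollary.** *Let $\pi^*$ be Eq. (3) for reference spectra $f_s^*$ that meet the assumptions of Theorem 2. Run the unchecked generator, with the parameters of that theorem, on any decoder with densities $f_s$. Its output distribution $\hat\pi$ obeys*

$$
d_{\rm TV}(\hat\pi,\pi^*)\le\tilde O(N^{\gamma-1})+\Big[\tfrac12\sum_s(N_s+2n)\,D_{KL}(f_s^*\|f_s)\Big]^{1/2}, \tag{17}
$$

*where the spectra are truncated at $2\Lambda$ and normalized.*

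*Proof.* For $f=f^*$, Theorems 1 and 2 give the first term. Steps 1–3 apply the same randomized map to the draws for any decoder, and such a map cannot increase $d_{\rm TV}$. Pinsker's inequality, $d_{\rm TV}\le\sqrt{D_{KL}/2}$, applied to the independent draws gives the second term. ∎

Equation (17) bounds the error in the probability of every event selection at once, including selections on many-particle correlations.

It remains to check that the form of Eq. (3) imposes no barrier like that of Proposition 1.

**Proposition 2.** *For $\Lambda\ge E$, mixtures of Eq. (3) over $z$ and the multiplicities are weakly dense among all distributions of unordered events with the prescribed $B$, $Q$, $S$ and $P_*$, and with $T>0$.*

*Proof.* Consider integers $c_i\ge0$ with $\sum c_i=N$, not all equal to one. The equation $\sum c_i\mathbf p_i=0$ defines a proper subspace of $\{\sum\mathbf p_i=0\}$. The energy surface meets each ray of that space once, so events outside these finitely many subspaces are dense on it.

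For such an event, let $u$ be uniform over its momenta of species $s$, and let $k_s$ be a Gaussian of width $\sigma$ around $u$. The product of spectra is then a sum of Gaussians. Centers that repeat a momentum have nonzero total momentum and lie at positive distance from the constraint surface. The other centers are permutations of the event.

As $\sigma\to0$, Eq. (3) therefore concentrates on that event. Finite mixtures of point masses on a dense set are weakly dense. ∎

This proposition concerns expressive power only. The cost bound is not uniform as $\sigma\to0$.

## V. Conditioning on collision properties

Impact parameter, beam energy and equation-of-state parameters can be appended to $z$, as was done for the impact parameter in Ref. [1]. Theorem 1 holds separately for each value. Theorem 2 holds uniformly over any finite set of decoders, and in all cases uniformly over the multiplicities satisfying Eq. (14).

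Rejections never change $z$ or the multiplicities. Their joint distribution is therefore exactly that of the first stage, and the lower bound of Eq. (1) no longer applies. If the energy carried by free hadrons varies between events, $E$ can be generated in the first stage as well.

## VI. Applications beyond neural emulators

Take $k_s=f_s\propto e^{-\beta E_s}/E_s$. These spectra satisfy Eq. (2), and their exponential factors multiply to a constant on the constraint surface. Equation (3) is then uniform Lorentz-invariant phase space for massive particles, restricted to $|\mathbf p_i|\le\Lambda$. The cutoff of Theorem 2 is about 48 GeV at $N=1000$.

For $E$ within $O(\sqrt N)$ of the mean thermal energy, PRUNE produces independent, unweighted events with efficiency $1-\tilde O(N^{-1/2})$. This provides a massive counterpart of the uniform distribution from which the diffusion models of Ref. [8] start.

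The method also applies to particlization at fixed multiplicities, when the Cooper–Frye spectra satisfy the assumptions above. In that setting no Markov chain has to equilibrate. The joint sampling of multiplicities performed in Ref. [13] is not addressed here.

## VII. Conclusions

A point cloud decoder with conditionally independent points has a lower bound on its fluctuations that training cannot remove. PRUNE removes this barrier while keeping the single-particle decoder. It conserves $B$, $Q$, $S$ and four-momentum for massive hadrons with variable multiplicity, and it samples the conditioned distribution exactly. Its mean cost tends to one decoder call per hadron.

No network was trained and no timing was measured, so we claim no empirical improvement on UrQMD data. The cost bound is asymptotic. With the unoptimized parameters of Theorem 2, the surplus far exceeds $N$ at $N\approx10^3$, and a narrow last diffusion step makes $\varepsilon$ large. Conservation and exactness hold for all admissible parameters, so these can be tuned for speed without introducing bias.

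Finally, exactness refers to Eq. (3). Dynamical correlations, such as those from resonance decays, must still be carried by $z$, and the quality of the trained networks remains an empirical question.
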